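\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem,cite}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\K}{\mathcal K}
\title[Nonradial solutions on the critical hyperbola]{Nonradial entire solutions of the H\'enon--Lane--Emden system on the critical hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Positive solutions of the critical Lane--Emden system are radial. We show that this classification fails for the weighted system \(-\Delta u=|x|^av^p\), \(-\Delta v=|x|^bu^q\) in \(\R^N\), \(N\ge3\). If \(a,b\ge2\) and \((a,b)\ne(2,2)\), there is a positive nonradial solution of finite energy at every point \((p,q)\) of the weighted critical hyperbola. We also treat systems of any order \(2s\in(0,N)\), and obtain nonradial solutions of the critical fractional and polyharmonic H\'enon equations for explicit intervals of weights. For the biharmonic equation the interval is \(\alpha\ge4N/(N-4)\). When the weights are positive, the Stein--Weiss quotient associated with the system is unbounded. Following an idea of Le for the scalar second-order equation, we maximize it on a cone of functions that increase toward the equator. The radial solutions are not explicit, and we exclude them as maximizers by two identities for the degree-two part of the Riesz kernel.
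\end{abstract}
\maketitle

\section{Introduction and main results}

Let \(N\ge3\) and \(0<s<N/2\). Our subject is the H\'enon--Lane--Emden system
\begin{equation}\label{eq:system}
 (-\Delta)^su=|x|^av^p,\qquad(-\Delta)^sv=|x|^bu^q\quad\hbox{in }\R^N,
\end{equation}
where \(a,b>-2s\), and \(p,q>0\) lie on the critical hyperbola
\begin{equation}\label{eq:hyperbola}
 \frac{N+a}{p+1}+\frac{N+b}{q+1}=N-2s.
\end{equation}
By a \emph{solution} we mean a pair of positive continuous functions on \(\R^N\) such that
\begin{equation}\label{eq:integral}
 u=I(|x|^av^p),\qquad v=I(|x|^bu^q),\qquad
 If(x)=c_{N,s}\int_{\R^N}\frac{f(y)}{|x-y|^{N-2s}}\,dy .
\end{equation}
Here \(I=(-\Delta)^{-s}\) is the Riesz potential. For \(s<1\) this is equivalent to the pointwise formulation \cite[Section~2]{LLZ}. For integer \(s\) and \(a,b>0\), a solution is of class \(C^{2s}\) and satisfies \eqref{eq:system} classically. Its energy is
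\[
 E(u,v)=\int_{\R^N}|x|^bu^{q+1}\,dx=\int_{\R^N}|x|^av^{p+1}\,dx,
\]
the two integrals being equal by Tonelli's theorem.

For \(s=1\), radial solutions on \eqref{eq:hyperbola} were obtained by Bidaut-V\'eron and Giacomini \cite{BG} and by Musina and Sreenadh \cite{MS}. For \(s<1\) they were constructed by Barrios and Quaas \cite{BQ} in the scalar case and by Li, Lu, and Zhang \cite{LLZ} for the system, under a restriction when \(s<1/2\). The H\'enon--Lane--Emden conjecture asserts that there is no solution below the hyperbola. A proof for \(s=1\) was recently given in \cite{OpenAI}, and the fractional and polyharmonic versions are treated in \cite{LLZ,Le2}.

This leaves the classification problem on the hyperbola itself: \emph{is every solution radial?} For \(s=1\) and \(a=b=0\), Guo, Hu, Peng, and Yuan \cite{GHPY} proved that it is, up to translation. For nonpositive weights and \(p,q>1\), symmetry of finite-energy solutions follows by moving planes \cite{JL}. That method breaks down when a weight is positive.

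For positive weights the available counterexamples concern scalar equations of second order. Gladiali, Grossi, and Neves \cite{GGN} found nonradial solutions of \(-\Delta u=|x|^\alpha u^{(N+2+2\alpha)/(N-2)}\) by bifurcation at even \(\alpha\). Dai, Duan, Gui, and Li \cite{DDGL} extended this to the \(p\)-Laplacian. Le \cite{Le} then obtained nonradial solutions of the semilinear equation for every \(\alpha>2\), by minimizing on a monotonicity cone. All three papers use the explicit formula for the radial solution. To our knowledge, the question has remained open for \(p\ne q\), and for the scalar equation of every order other than two. We answer it in the negative, beginning with the second-order system.

\begin{theorem}[The second-order system]\label{thm:second}
Let \(N\ge3\), \(s=1\), \(a,b\ge2\), and \((a,b)\ne(2,2)\). For all \(p,q>0\) satisfying \eqref{eq:hyperbola}, system \eqref{eq:system} has a solution \(u,v\in C^2(\R^N)\) of finite energy with neither component radial.
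\end{theorem}

One of the two exponents may be smaller than one. In even dimension, nonradial solutions also exist at the excluded point \(a=b=2\); see Remark~\ref{rem:corner}.

To state the result for general order, put
\begin{equation}\label{eq:parameters}
 \tau=\frac{N+b}{q+1},\qquad\sigma=\frac{N+a}{p+1},\qquad
 \delta=1-\frac1{p+1}-\frac1{q+1}.
\end{equation}
Then \eqref{eq:hyperbola} gives
\begin{equation}\label{eq:relations}
 \tau+\sigma=N-2s,\qquad p\sigma=\tau+2s+a,\qquad q\tau=\sigma+2s+b.
\end{equation}
In particular \(p\sigma>\tau\) and \(q\tau>\sigma\), so that \(pq>1\) and \(0<\delta<1\).

\begin{theorem}[Systems of arbitrary order]\label{thm:general}
Assume \eqref{eq:hyperbola} and \(\delta<s\). Suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item \(s\le1\), \(a,b\ge2\), and \((s,a,b)\ne(1,2,2)\);
\item \(\displaystyle\sqrt{pq}\ge\Bigl(1+\frac{2s}\tau\Bigr)\Bigl(1+\frac{2s}\sigma\Bigr)\).
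\end{enumerate}
Then \eqref{eq:system} has a finite-energy solution, smooth outside the origin, with neither component radial.
\end{theorem}

The assumption \(\delta<s\) is automatic for \(s\ge1\). Condition (B) shows that one large weight is enough. Indeed, fix \(s\ge1\) and \(a,p\) with \(\sigma<N-2s\). Then \(\tau\) is fixed and \(q\to\infty\) as \(b\to\infty\). Hence (B) holds for all large \(b\), even if \(a\le0\).

\begin{theorem}[Shape, energy, and decay]\label{thm:shape}
The solutions in Theorems~\ref{thm:second} and~\ref{thm:general} can be chosen with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On each sphere centered at the origin, \(u\) and \(v\) are strictly decreasing functions of \(|x_N|\).
\item \(E(u,v)\) is strictly smaller than the energy of every radial solution.
\item If \(p(N-2s)>N+a\), then \(u\asymp(1+|x|)^{2s-N}\). If \(q(N-2s)>N+b\), then \(v\asymp(1+|x|)^{2s-N}\). At least one of these two cases occurs.
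\end{enumerate}
\end{theorem}

On the diagonal \(a=b=\alpha\), \(p=q\), the system reduces to the critical H\'enon equation of order \(2s\),
\begin{equation}\label{eq:scalar}
 (-\Delta)^su=|x|^\alpha u^{\frac{N+2s+2\alpha}{N-2s}}\quad\hbox{in }\R^N.
\end{equation}

\begin{theorem}[Fractional and higher-order H\'enon equations]\label{thm:scalar}
Let \(N\ge3\). Equation \eqref{eq:scalar} has a positive nonradial solution, with the properties in Theorem~\ref{thm:shape}, in each of the following cases:
\begin{align}
 &1<s<\frac N2,&&\alpha\ge2s\,\frac{N+2s-4}{N-2s};\label{eq:higher}\\
 &0<s<1,&&\min\Bigl\{2,\ 2s\,\frac{N+2s}{N-2s}\Bigr\}\le\alpha<\frac{s(N-2)}{1-s}.\label{eq:fractional}
\end{align}
\end{theorem}

The interval in \eqref{eq:fractional} is nonempty for all \(s\in(0,1)\) if \(N\ge4\), and for \(s>2/3\) if \(N=3\). As \(s\to1\) from either side, these ranges converge to the half-line of \cite{Le}. Some upper bound on \(\alpha\) is necessary for small \(s\): if \(s<1/2\) and \(\alpha\ge2s(N-1)/(1-2s)\), there is no solution at all \cite{LLZ}.

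Formally, the sources \(F=|x|^av^p\) and \(G=|x|^bu^q\) are critical points of the Stein--Weiss quotient \cite{SW58,Lieb}
\[
 \frac{\int_{\R^N}G\,IF}
 {\||x|^{-a/(p+1)}F\|_{(p+1)/p}\,\||x|^{-b/(q+1)}G\|_{(q+1)/q}}.
\]
If \(F=G\) is the indicator function of \(B_\varepsilon(x_0)\), with \(x_0\ne0\), the quotient has order
\[
 \varepsilon^{-\frac a{p+1}-\frac b{q+1}}.
\]
It is therefore unbounded for positive weights. The same happens in the \(O(N-1)\times O(1)\)-invariant class, since \(x_0\) can be placed on the axis. On radial functions the quotient is bounded in a larger range \cite{DDD}, but that class cannot produce the solutions we seek.

We take from \cite{Le} the idea that resolves this. If the competitors are required to increase from the poles to the equator, they can concentrate only where the problem is two-dimensional. If the inverse operator preserves this order, the constraint produces no multiplier. Monotonicity constraints of this kind go back to Serra and Tilli \cite{ST}. The angular cone was used on annuli in \cite{BCNW,CM}, and by Gladiali and Grossi \cite{GG} for the H\'enon Dirichlet problem, where its invariance is proved by reflections.

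Three ingredients of \cite{Le} are not available for \eqref{eq:system}. First, there is in general no Hilbert structure and no local operator to differentiate. We work with the Riesz kernel instead, and remove the constraint by the equality case of H\"older's inequality. Second, the Kelvin symmetry is lost when \(\tau\ne\sigma\), and with it the monotonicity in \(\log|x|\) that gives compactness in \cite{Le}. We use the splitting argument of Lions \cite{Lions}, which is compatible with the cone because radial cutoffs preserve it. Third, the radial solutions are not explicit. The main new step, in Section~\ref{sec:variation}, proves their instability using only the equations they satisfy.

Sections~\ref{sec:cone}--\ref{sec:maximum} construct the maximizer, and Section~\ref{sec:ends} determines its regularity and decay. Sections~\ref{sec:variation} and~\ref{sec:return} prove Theorems~\ref{thm:second}--\ref{thm:shape}, and Section~\ref{sec:scalar} proves Theorem~\ref{thm:scalar}. The last section describes the parameters that the method does not reach.

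\section{A cylindrical system and its monotonicity cone}\label{sec:cone}

Through Section~\ref{sec:scalar} we assume \eqref{eq:hyperbola} and \(\delta<s\). Put \(\mu=(N-2s)/2\) and \(\Cyl=\R\times\Sph^{N-1}\), and write
\begin{equation}\label{eq:transform}
 u(e^t\theta)=e^{-\tau t}w(t,\theta),\qquad v(e^t\theta)=e^{-\sigma t}z(t,\theta).
\end{equation}
By \eqref{eq:relations}, system \eqref{eq:integral} on \(\R^N\setminus\{0\}\) becomes
\begin{equation}\label{eq:cylinder}
 w=T(z^p),\qquad z=T^*(w^q),
\end{equation}
where
\[
 Tf(t,\theta)=\int_\Cyl k(t-t',\theta\cdot\omega)f(t',\omega)\,dt'\,d\omega,\qquad
 k(t,\xi)=\frac{c_{N,s}\,e^{(\tau-\mu)t}}{(2\cosh t-2\xi)^{\mu}}.
\]
The energy becomes \(E=\int_\Cyl w^{q+1}=\int_\Cyl z^{p+1}\).

The adjoint \(T^*\) has the same form as \(T\), with \(\tau\) and \(\sigma\) exchanged. Every statement about \(T\) or \(w\) thus has a counterpart for \(T^*\) or \(z\). The kernel satisfies
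\begin{equation}\label{eq:kernel}
 k(t,\xi)\ge c\min\{e^{\tau t},e^{-\sigma t}\}\quad(t\in\R),\qquad
 k(t,\xi)\le C\min\{e^{\tau t},e^{-\sigma t}\}\quad(|t|\ge1).
\end{equation}
Its singularity is integrable, so \(k_0(t)=\int_{\Sph^{N-1}}k(t,\theta\cdot\omega)\,d\omega\) belongs to \(L^1(\R)\). We call a function on \(\Cyl\) \emph{radial} if it depends only on \(t\).

\begin{definition}
A function on \(\Cyl\) belongs to \(\K\) if it agrees almost everywhere with \(F(t,|\theta_N|)\), where \(F:\R\times[0,1]\to[0,\infty]\) is a Borel function that is nonincreasing in its second variable.
\end{definition}

The set \(\K\) is a convex cone. It is stable under positive powers, under multiplication by nonnegative radial functions, and under almost everywhere limits. Hence \(\K\cap L^r\) is weakly closed in \(L^r\) for \(1<r<\infty\).

Set \(\bar p=(p+1)/p\) and \(\bar q=(q+1)/q\), so that
\begin{equation}\label{eq:gap}
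 \frac1{\bar p}-\frac1{q+1}=\frac1{\bar q}-\frac1{p+1}=\frac1{\bar p}+\frac1{\bar q}-1=\delta .
\end{equation}
We study
\begin{equation}\label{eq:quotient}
 S=\sup\Bigl\{\frac{\int_\Cyl g\,Tf}{\|f\|_{\bar p}\|g\|_{\bar q}}:\
 0\ne f\in\K\cap L^{\bar p},\ 0\ne g\in\K\cap L^{\bar q}\Bigr\}.
\end{equation}
A \emph{cone solution} is a nonzero pair \(w,z\in\K\) that solves \eqref{eq:cylinder} and has finite energy. For such a pair, the quotient at \((z^p,w^q)\) equals \(E^{-\delta}\). We call the solution \emph{maximizing} if \(E^{-\delta}=S\).

\begin{theorem}[Cone maximizers on the cylinder]\label{thm:cylinder}
The number \(S\) is finite, and a maximizing solution exists. Under \textup{(A)} or \textup{(B)}, no maximizing solution is radial.
\end{theorem}

Existence is proved in Section~\ref{sec:maximum}, and the second assertion in Section~\ref{sec:variation}.

\section{Invariance of the cone}

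The angular order can be checked on circles in the \((\theta_1,\theta_N)\)-plane. There it reduces to the fact that a convolution of symmetric decreasing functions is symmetric decreasing.

\begin{lemma}[The kernel preserves the order]\label{lem:invariance}
If \(f\in\K\), then \(Tf\in\K\). If in addition \(f\) is bounded, continuous, and not radial, then \(Tf(t,\cdot)\) is a strictly decreasing function of \(|\theta_N|\) for every \(t\).
\end{lemma}

\begin{proof}
Since \(T\) commutes with \(O(N)\), the function \(Tf\) depends only on \(t\) and \(|\theta_N|\). We evaluate it at \(\theta=(\cos\beta,0,\ldots,0,\sin\beta)\), with \(0\le\beta\le\pi/2\). Write
\[
 \omega=(\rho\cos\phi,\omega'',\rho\sin\phi),\qquad\omega''\in\R^{N-2},\quad\rho=\sqrt{1-|\omega''|^2}.
\]
Then \(d\omega=d\omega''\,d\phi\) and \(\theta\cdot\omega=\rho\cos(\beta-\phi)\). Fix \(t'\ne t\) and \(|\omega''|<1\), and put
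\[
 h(\phi)=F(t',\rho|\sin\phi|),\qquad
 \Theta(\phi)=k(t-t',\rho\cos\phi)+k(t-t',-\rho\cos\phi).
\]
The integral over \(\phi\) in the definition of \(Tf\) equals \(\int_{-\pi/2}^{\pi/2}\Theta(\beta-\phi)h(\phi)\,d\phi\).

The function \(h\) is even and nonincreasing on \([0,\pi/2]\). By the layer-cake formula, it is a superposition of indicator functions of intervals \((-\gamma,\gamma)\) with \(0\le\gamma\le\pi/2\). Because \(k\) is strictly convex in its second variable, \(\Theta\) is a strictly increasing function of \(|\cos\phi|\). For \(\beta,\gamma\in(0,\pi/2)\) we have \(|\cos(\beta+\gamma)|<\cos(\beta-\gamma)\). Therefore
\[
 \frac d{d\beta}\int_{-\gamma}^\gamma\Theta(\beta-\phi)\,d\phi=\Theta(\beta+\gamma)-\Theta(\beta-\gamma)<0.
\]
For \(\gamma=0\) and \(\gamma=\pi/2\) the integral does not depend on \(\beta\). Integrating over the levels of \(h\) and over \((t',\omega'')\) shows that \(Tf\in\K\).

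If \(f\) is continuous and not radial, then \(h\) is nonconstant for all \((t',\omega'')\) in a nonempty open set. For each such \(h\), the levels with \(0<\gamma<\pi/2\) have positive measure. This gives strict monotonicity when \(f\) is bounded.
\end{proof}

\section{Integrability and compactness}

By Lemma~\ref{lem:invariance}, it is enough to estimate \(Tf\) near the equator. There, averaging over \(O(N-1)\) turns the singularity of \(k\) into that of a planar Riesz kernel. Write \(\Cyl_i=[i,i+1)\times\Sph^{N-1}\) for \(i\in\mathbb Z\).

\begin{lemma}[Two-dimensional smoothing]\label{lem:smoothing}
Let \(1<r\le n\le\infty\) and \(1/r-1/n<s\). For \(f\in\K\cap L^r\),
\begin{equation}\label{eq:slabs}
 \|Tf\|_{L^n(\Cyl_j)}\le C\sum_{i\in\mathbb Z}e^{-\min\{\tau,\sigma\}|i-j|}\|f\|_{L^r(\Cyl_i)}.
\end{equation}
If \(r<\infty\), it follows that
\begin{equation}\label{eq:global}
 \|Tf\|_n^r\le\sum_j\|Tf\|_{L^n(\Cyl_j)}^r\le C\|f\|_r^r.
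\end{equation}
\end{lemma}

\begin{proof}
Each \(f\mathbf 1_{\Cyl_i}\) belongs to \(\K\), so we may assume that \(f\) is supported in \(\Cyl_i\). For \(|i-j|\ge2\), the estimate follows from \eqref{eq:kernel}.

Let \(|i-j|\le1\). Since \(Tf\in\K\), its \(L^n\) norm on \(\Cyl_j\) is at most a constant times its \(L^n\) norm on \(\Cyl_j\cap\{|\theta_N|\le1/2\}\). For such \(\theta\), the kernel is bounded on \(\{|\omega_N|>3/4\}\). That part of the source therefore contributes at most \(C\|f\|_r\). In the remaining region write
\[
 \theta=(\sqrt{1-x^2}\,\xi,x),\qquad\omega=(\sqrt{1-y^2}\,\eta,y),\qquad\xi,\eta\in\Sph^{N-2},
\]
where \(|x|\le1/2\) and \(|y|\le3/4\). With \(d^2=(t-t')^2+(x-y)^2\), we have
\[
 2\cosh(t-t')-2\theta\cdot\omega\ge d^2+c|\xi-\eta|^2.
\]
Choose \(s'\) with \(1/r-1/n<s'<\min\{s,1\}\). Since \(d\) is bounded,
\[
 \int_{\Sph^{N-2}}k(t-t',\theta\cdot\omega)\,d\eta
 \le C\int_0^\infty(d+\gamma)^{2s'-N}\gamma^{N-3}\,d\gamma=Cd^{2s'-2}.
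\]
The source does not depend on \(\eta\), and the surface measure is comparable to \(dy\,d\eta\) for \(|y|\le3/4\). The kernel \(d^{2s'-2}\) lies in \(L^m_{\rm loc}(\R^2)\) for \(1/m=1-1/r+1/n>1-s'\). Young's inequality in the plane now proves \eqref{eq:slabs}. Young's inequality for sequences and the inclusion \(\ell^r\subset\ell^n\) give \eqref{eq:global}.
\end{proof}

\begin{lemma}[Local compactness]\label{lem:compact}
Let \(1<r\le n<\infty\) and \(1/r-1/n<s\). Suppose that \(f_j\in\K\) and \(f_j\rightharpoonup f\) in \(L^r\). Then \(Tf_j\to Tf\) in \(L^n(\Cyl_i)\) for each \(i\). If all \(f_j\) vanish outside a fixed bounded set, then \(Tf_j\to Tf\) in \(L^n(\Cyl)\).
\end{lemma}

\begin{proof}
Let \(T_M\) be the operator with kernel \(\min\{k,M\}\). This kernel is bounded and decays exponentially, so \(T_Mf_j\to T_Mf\) pointwise and boundedly. The norm of \(T-T_M\) on \(L^r\) is at most the \(L^1(\Cyl)\) norm of \((k-M)^+\), which tends to zero as \(M\to\infty\). Hence \(Tf_j\to Tf\) in \(L^1(\Cyl_i)\).

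Lemma~\ref{lem:smoothing} bounds \(Tf_j\) in \(L^{\tilde n}\) for some \(\tilde n>n\). Interpolation gives convergence in \(L^n(\Cyl_i)\). If the supports are bounded, \eqref{eq:slabs} makes the tails uniformly small.
\end{proof}

\section{The maximum solves the full system}\label{sec:maximum}

By \eqref{eq:gap} and the assumption \(\delta<s\), the two preceding lemmas apply to \(T\) with \((r,n)=(\bar p,q+1)\), and to \(T^*\) with \((r,n)=(\bar q,p+1)\). In particular \(0<S<\infty\).

\begin{proposition}\label{prop:maximum}
The supremum \eqref{eq:quotient} is attained, and a maximizing solution exists.
\end{proposition}

\begin{proof}
Take a maximizing sequence with \(\|f_j\|_{\bar p}=\|g_j\|_{\bar q}=1\). Then \(\|Tf_j\|_{q+1}\ge S/2\) for large \(j\). Since \(q+1>\bar p\), estimate \eqref{eq:global} gives
\[
 (S/2)^{q+1}\le C\sup_i\|Tf_j\|_{L^{q+1}(\Cyl_i)}^{q+1-\bar p}.
\]
After translating each pair in \(t\), we may assume \(\|Tf_j\|_{L^{q+1}(\Cyl_0)}\ge c>0\). Pass to a subsequence with \(f_j\rightharpoonup f\) and \(g_j\rightharpoonup g\). Both limits lie in \(\K\), and \(f\ne0\) by Lemma~\ref{lem:compact}.

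Let \(\chi\) be the indicator function of \(\{|t|<R\}\), and put \(\tilde\chi=1-\chi\). Multiplication by \(\chi\) or \(\tilde\chi\) preserves \(\K\), and
\[
 \int g_jTf_j=\int g_jT(\chi f_j)+\int\tilde\chi f_j\,T^*(\chi g_j)+\int\tilde\chi g_j\,T(\tilde\chi f_j).
\]
By Lemma~\ref{lem:compact}, the sum of the first two terms converges to a limit that is at most \(\int gTf\). The third term is at most \(S\|\tilde\chi f_j\|_{\bar p}\|\tilde\chi g_j\|_{\bar q}\). Weak lower semicontinuity gives
\[
 \limsup_j\|\tilde\chi f_j\|_{\bar p}^{\bar p}\le1-\|\chi f\|_{\bar p}^{\bar p},
\]
and likewise for \(g_j\). Put \(A=\|f\|_{\bar p}^{\bar p}\in(0,1]\) and \(B=\|g\|_{\bar q}^{\bar q}\in[0,1]\). Letting \(j\to\infty\) and then \(R\to\infty\), we obtain
\begin{equation}\label{eq:splitting}
 S\le\int gTf+S(1-A)^{1/\bar p}(1-B)^{1/\bar q}
 \le S\bigl[A^{1/\bar p}B^{1/\bar q}+(1-A)^{1/\bar p}(1-B)^{1/\bar q}\bigr].
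\end{equation}
Since \(1/\bar p+1/\bar q>1\), there is \(\gamma\in(0,1)\) with \(\gamma<1/\bar p\) and \(1-\gamma<1/\bar q\). The bracket is at most \(A^\gamma B^{1-\gamma}+(1-A)^\gamma(1-B)^{1-\gamma}\), which is less than one unless \(A=B\). If \(A=B\), the bracket equals \(A^{1+\delta}+(1-A)^{1+\delta}\). Thus \(A=B=1\), and \eqref{eq:splitting} gives \(\int gTf=S\).

It remains to remove the constraint. By Lemmas~\ref{lem:invariance} and~\ref{lem:smoothing}, \((Tf)^q\) belongs to \(\K\cap L^{\bar q}\). Using it as a competitor for \(g\) gives \(\|Tf\|_{q+1}\le S\). Hence
\[
 S=\int gTf\le\|Tf\|_{q+1}\le S.
\]
Equality in H\"older's inequality forces \(Tf=Sg^{1/q}\). In the same way, \(T^*g=Sf^{1/p}\). Because \(pq\ne1\), there are \(c_1,c_2>0\) with \(Sc_1^p=c_2\) and \(Sc_2^q=c_1\). Then \(z=c_1f^{1/p}\) and \(w=c_2g^{1/q}\) form a maximizing solution.
\end{proof}

\section{Regularity and the two ends}\label{sec:ends}

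In this section \((w,z)\) is any cone solution. We choose the representatives for which \eqref{eq:cylinder} holds at every point.

\begin{lemma}\label{lem:bounded}
The functions \(w\) and \(z\) are positive, bounded, and continuous, and they tend to zero uniformly as \(|t|\to\infty\).
\end{lemma}

\begin{proof}
Put \(\varepsilon=(s-\delta)/2\). Suppose that \(z\in L^m\), where \(1/m=1/(p+1)-x>0\) and \(x\ge0\). Lemma~\ref{lem:smoothing}, applied with \(r=m/p\), gives \(w\in L^n\) for
\[
 \frac1n=\max\Bigl\{0,\frac1{q+1}-px-\varepsilon\Bigr\}.
\]
The same statement holds with the two components exchanged. Start from \(x=0\). One round of the two steps either shows that a component is bounded, or replaces \(x\) by \(q(px+\varepsilon)+\varepsilon\ge x+\varepsilon\). After finitely many rounds, one component is bounded. Since \(k_0\in L^1\), so is the other.

The kernel is integrable and invariant under translations in \(t\) and rotations. It therefore maps bounded functions to uniformly continuous ones. Finite energy then gives the uniform limits, and \eqref{eq:kernel} gives positivity.
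\end{proof}

Continuity of \(u\) and \(v\) at the origin requires the exact rates as \(t\to-\infty\).

\begin{lemma}[Rates at the ends]\label{lem:rates}
Both components decay exponentially at both ends. For \(t\le0\),
\begin{equation}\label{eq:left}
 w\asymp e^{\tau t},\qquad z\asymp e^{\sigma t}.
\end{equation}
For \(t\ge0\), we have \(w\asymp e^{-\sigma t}\) if \(p\tau>\sigma\), and \(z\asymp e^{-\tau t}\) if \(q\sigma>\tau\). At least one of these two inequalities holds.
\end{lemma}

\begin{proof}
The last assertion follows from \(pq>1\), and all lower bounds follow from \eqref{eq:kernel}. For the upper bounds we consider the end \(t\to-\infty\), using at first only \(pq>1\).

Let \(W(R)\) and \(Z(R)\) be the suprema of \(w\) and \(z\) over \(\{t\le-R\}\). Split the integrals in \eqref{eq:cylinder} at \(t'=-R\). For \(L\ge1\), this gives
\[
 W(R+L)\le CZ(R)^p+Ce^{-\tau L},\qquad Z(R+L)\le CW(R)^q+Ce^{-\sigma L}.
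\]
Fix \(\Gamma\in(1,pq)\) and take \(L=(\Gamma-1)R/2\). Combining the two inequalities, we find \(c_0,C_0>0\) such that, for all large \(R\),
\[
 W(\Gamma R)\le C_0W(R)^{pq}+C_0e^{-c_0R}.
\]
Choose \(M>0\) with \(C_0e^{-(pq-\Gamma)M}\le1/2\). Then choose \(R_0\) so large that \(W(R_0)\le e^{-M}\) and \(C_0e^{\Gamma M-c_0R_0}\le1/2\); we may take \(C_0\ge1\). Induction gives \(W(\Gamma^jR_0)\le e^{-M\Gamma^j}\) for all \(j\ge0\). Hence \(w\le Ce^{\beta t}\) for some \(\beta>0\).

Suppose now that \(w\le Ce^{\beta t}\). Then
\[
 z(t,\theta)\le C\int_\R k_0(t'-t)\min\{1,e^{q\beta t'}\}\,dt'.
\]
By \eqref{eq:kernel}, this gives \(z\le Ce^{\beta't}\) for every \(0<\beta'<\min\{q\beta,\sigma\}\). If \(q\beta>\sigma\), it gives \(z\le Ce^{\sigma t}\). The corresponding statements hold for the first equation. Since \(pq>1\), iteration shows that \(w\le Ce^{\beta t}\) for every \(0<\beta<\min\{p\sigma,\tau\}\).

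If \(q\tau>\sigma\), then \(q\min\{p\sigma,\tau\}>\sigma\), and one more step gives \(z\le Ce^{\sigma t}\). Symmetrically, \(p\sigma>\tau\) implies \(w\le Ce^{\tau t}\). Both inequalities hold by \eqref{eq:relations}, which proves \eqref{eq:left}. The reflection \(t\mapsto-t\) exchanges \(\tau\) and \(\sigma\), and gives the assertions at the other end.
\end{proof}

\begin{lemma}\label{lem:gradient}
The functions \(w\) and \(z\) are smooth, with \(|\nabla w|\le Cw\) and \(|\nabla z|\le Cz\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rates} and symmetry, we may assume \(z\asymp\min\{e^{\sigma t},e^{-\tau t}\}\). Then \(w\asymp k_0*\min\{e^{p\sigma t},e^{-p\tau t}\}\). Thus, for each component, the values at any two points with \(|t-t'|\le1\) are uniformly comparable. The equations then give \(z^p\le Cw\) and \(w^q\le Cz\).

Define \(u,v\) by \eqref{eq:transform}. For \(\rho>0\), put \(U(x)=u(\rho x)/u(\rho e_1)\) and \(V(x)=v(\rho x)/v(\rho e_1)\). On \(\{1/4<|x|<4\}\), both are bounded above and below independently of \(\rho\). They satisfy
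\[
 U=c_\rho I(|x|^aV^p),\qquad V=c_\rho'I(|x|^bU^q),
\]
where \(c_\rho\) and \(c_\rho'\) are the values of \(z^p/w\) and \(w^q/z\) at \((\log\rho,e_1)\). These constants are bounded.

We finish with the usual localization, as in \cite[Section~2]{LLZ}. Split each source by a cutoff supported in the annulus. On a smaller annulus, each derivative of the potential of the outer part is bounded by \(CU\) or \(CV\), because the sources are nonnegative. The potential of the inner part gains a fixed amount of H\"older regularity, by the Schauder estimates for Riesz potentials \cite[Chapter~V]{Stein}. Repeating this on nested annuli bounds every \(C^j\) norm of \(U\) and \(V\) on \(\{1/2<|x|<2\}\), uniformly in \(\rho\). The case \(j=1\) gives the gradient estimates.
\end{proof}

\section{A degree-two variation and symmetry breaking}\label{sec:variation}

Let \(Y(\theta)=1-N\theta_N^2\). This spherical harmonic of degree two decreases with \(|\theta_N|\). By the Funk--Hecke formula, there is \(k_2\in L^1(\R)\) such that, for bounded radial \(h\),
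\[
 Th=k_0*h,\qquad T(hY)=(k_2*h)Y.
\]
Write \(\widehat h(\zeta)=\int_\R h(t)e^{-\zeta t}\,dt\) for \(\zeta\in i\R\), and put \(\lambda=\tau-\zeta\).

We use the classical formula for the Riesz potential of a homogeneous function. If \(Y_\ell\) is a spherical harmonic of degree \(\ell\) and \(0<\operatorname{Re}\lambda<N-2s\), then
\[
 I(|x|^{-\lambda-2s}Y_\ell)=4^{-s}\,
 \frac{\Gamma(\frac{\ell+\lambda}2)\,\Gamma(\frac{N+\ell-\lambda}2-s)}
 {\Gamma(\frac{\ell+\lambda}2+s)\,\Gamma(\frac{N+\ell-\lambda}2)}\,|x|^{-\lambda}Y_\ell .
\]
This follows by applying \cite[Chapter~IV, Theorem~4.1]{SW71} twice. On the cylinder it reads
\begin{equation}\label{eq:symbol}
 \widehat k_\ell(\zeta)=4^{-s}\,
 \frac{\Gamma(\frac{\tau+\ell-\zeta}2)}{\Gamma(\frac{\tau+\ell-\zeta}2+s)}\,
 \frac{\Gamma(\frac{\sigma+\ell+\zeta}2)}{\Gamma(\frac{\sigma+\ell+\zeta}2+s)},\qquad\ell=0,2.
\end{equation}
Two quotients of these symbols are rational. They allow us to apply \(k_2\) to an unknown radial solution.

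\begin{lemma}[Two kernel identities]\label{lem:kernel}
The kernel \(k_2\) is positive almost everywhere, and \(e^{2t}k_2\in L^1(\R)\). Moreover,
\begin{gather}
 k_2=k_0-H*k_0,\qquad H>0,\qquad
 \int_\R H=1-\frac{\tau\sigma}{(\tau+2s)(\sigma+2s)},\label{eq:first-identity}\\
 \widehat{e^{2t}k_2}=\frac{\lambda(\lambda+2)}{(\lambda+2s)(\lambda+2s+2)}\,\widehat k_0.\label{eq:second-identity}
\end{gather}
\end{lemma}

\begin{proof}
Put
\[
 \kappa_\ell^-(t)=e^{(\tau+\ell)t}(1-e^{2t})^{s-1}\mathbf 1_{t<0},\qquad
 \kappa_\ell^+(t)=e^{-(\sigma+\ell)t}(1-e^{-2t})^{s-1}\mathbf 1_{t>0}.
\]
By Euler's beta integral, their transforms are \(\Gamma(s)/2\) times the first and the second quotient in \eqref{eq:symbol}, respectively. Hence \(k_\ell=c\,\kappa_\ell^-*\kappa_\ell^+\), with \(c=4^{1-s}\Gamma(s)^{-2}\). This proves positivity. It also gives \(e^{2t}k_2=c\,\kappa_4^-*\kappa_0^+\), which is integrable. The recurrence \(\Gamma(x+1)=x\Gamma(x)\) now yields \eqref{eq:second-identity}, and also
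\[
 \frac{\widehat k_2}{\widehat k_0}
 =\frac{(\tau-\zeta)(\sigma+\zeta)}{(\tau+2s-\zeta)(\sigma+2s+\zeta)}
 =1-\frac{2sN}{(\tau+2s-\zeta)(\sigma+2s+\zeta)}.
\]
The last fraction is the transform of \(H(t)=\frac{2sN}{N+2s}\min\{e^{(\tau+2s)t},e^{-(\sigma+2s)t}\}\). Its value at \(\zeta=0\) is \(\int H\).
\end{proof}

In the rest of this section, integrals are over \(\R\).

\begin{lemma}[The second variation]\label{lem:stability}
Let \((w,z)\) be a radial maximizing solution. For all measurable functions \(\varphi,\psi\) on \(\R\),
\begin{equation}\label{eq:stability}
 2\int|\psi|\,(k_2*|\varphi|)\le\int\frac{\varphi^2}{pz^{p-1}}+\int\frac{\psi^2}{qw^{q-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(\eta_1,\eta_2\ge0\) be bounded measurable functions of \(t\). For small \(\varepsilon>0\), the functions
\[
 f_\varepsilon=z^p(1+\varepsilon\eta_1Y),\qquad g_\varepsilon=w^q(1+\varepsilon\eta_2Y)
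\]
belong to \(\K\). Put \(E_0=\int w^{q+1}=\int z^{p+1}\), and let \(m_Y\) be the mean of \(Y^2\) on the sphere. Since \(Y\) has mean zero and \(\bar p-1=1/p\),
\[
 \frac{\|f_\varepsilon\|_{\bar p}}{\|f_0\|_{\bar p}}=1+\frac{\varepsilon^2m_Y}{2pE_0}\int z^{p+1}\eta_1^2+O(\varepsilon^3),\qquad
 \frac{\int_\Cyl g_\varepsilon Tf_\varepsilon}{\int_\Cyl g_0Tf_0}=1+\frac{\varepsilon^2m_Y}{E_0}\int w^q\eta_2\,\bigl(k_2*(z^p\eta_1)\bigr).
\]
The norm of \(g_\varepsilon\) has the analogous expansion. Maximality gives \eqref{eq:stability} for \(\varphi=z^p\eta_1\) and \(\psi=w^q\eta_2\). Because \(k_2>0\), the general case follows by monotone convergence.
\end{proof}

For a radial cone solution, define
\begin{equation}\label{eq:test}
 \begin{aligned}
 P&=\tau w-w',&\qquad\Phi&=e^{-2t}P,&\qquad\psi&=qw^{q-1}\Phi,\\
 Q&=\sigma z-z',&\Psi&=e^{-2t}Q,&\varphi&=pz^{p-1}\Psi .
 \end{aligned}
\end{equation}
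In the original variables, \(\Phi\) and \(\Psi\) correspond to \(-u'(\rho)/\rho\) and \(-v'(\rho)/\rho\). For the scalar second-order equation with \(\alpha=2\), this is the profile of the degree-two kernel found in \cite{GGN}. For \(c>0\), set
\[
 R_ch(t)=\int_0^\infty e^{-(\tau+c)x}h(t+x)\,dx.
\]
This operator has symbol \(1/(\lambda+c)\).

\begin{lemma}[The defect of the test pair]\label{lem:defect}
For every radial cone solution,
\begin{equation}\label{eq:defect}
 k_2*\varphi=\Phi+e^{-2t}\bigl[a(1-s)R_{2s}P+s(a-2)R_{2s+2}P\bigr].
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:rates} and~\ref{lem:gradient}, the functions \(w\), \(z^p\), and their derivatives are bounded and integrable. We have \(e^{2t}\varphi=p\sigma z^p-(z^p)'\). By \eqref{eq:relations}, its transform is \((\lambda+2s+a)\widehat{z^p}\). Also \(\widehat P=\lambda\widehat w=\lambda\widehat k_0\widehat{z^p}\). Hence \eqref{eq:second-identity} shows that \(e^{2t}(k_2*\varphi)=(e^{2t}k_2)*(e^{2t}\varphi)\) has transform
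\[
 \frac{(\lambda+2s+a)(\lambda+2)}{(\lambda+2s)(\lambda+2s+2)}\,\widehat P
 =\Bigl(1+\frac{a(1-s)}{\lambda+2s}+\frac{s(a-2)}{\lambda+2s+2}\Bigr)\widehat P.\qedhere
\]
\end{proof}

For \(s<1\) a radial solution need not be decreasing, so \(P\) and \(\psi\) may change sign. The extra terms in \eqref{eq:defect} nevertheless pair positively with \(\psi\).

\begin{lemma}[Positivity without monotonicity]\label{lem:positive}
Let \((w,z)\) be a radial cone solution, and suppose that \(N+b>4\). Then \(\int\psi\Phi<\infty\), and
\[
 \int\psi\,e^{-2t}R_cP>0\qquad(c>0).
\]
\end{lemma}

\begin{proof}
Put \(\Lambda=N+b-4>0\) and \(\lambda_0=\Lambda/(q+1)=\tau-4/(q+1)\). By \eqref{eq:left},
\[
 J:=\int e^{-4t}w^{q+1}<\infty.
\]
Since \(|P|\le Cw\), the integral \(\int\psi\Phi\) is finite.

Let \(y=R_cP=w-cR_cw\). Then \(y'=(\tau+c)y-P\) and \(|y|\le C\min\{1,e^{\tau t}\}\). Since \(e^{2t}\psi=q\tau w^q-(w^q)'\), integration by parts gives
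\[
 \int\psi\,e^{-2t}y=\int e^{-4t}w^q\bigl[(q\tau-4)y+y'\bigr]
 =\int e^{-4t}w^q\bigl[(\Lambda+c)y-P\bigr].
\]
The boundary terms vanish because \(\Lambda>0\). A second integration by parts gives \(\int e^{-4t}w^qP=\lambda_0J\).

By H\"older's inequality, \(\int e^{-4t}w(t)^qw(t+x)\,dt\le e^{4x/(q+1)}J\). Therefore
\[
 \int e^{-4t}w^qR_cw\le\frac J{\lambda_0+c},\qquad
 \int e^{-4t}w^qy\ge\frac{\lambda_0J}{\lambda_0+c}.
\]
Combining these relations, we obtain
\[
 \int\psi\,e^{-2t}y\ge\Bigl(\frac{\Lambda+c}{\lambda_0+c}-1\Bigr)\lambda_0J=\frac{q\lambda_0^2}{\lambda_0+c}J>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cylinder}]
Existence is Proposition~\ref{prop:maximum}. Suppose that \((w,z)\) is a radial maximizing solution.

Assume (A), and use the test pair \eqref{eq:test}. Since \(N+a\) and \(N+b\) exceed \(4\), the right side of \eqref{eq:stability} is finite, and equals \(\int\varphi\Psi+\int\psi\Phi\). In particular, the double integral \(\int\psi\,(k_2*\varphi)\) converges absolutely. Both coefficients \(a(1-s)\) and \(s(a-2)\) are nonnegative. Lemmas~\ref{lem:defect} and~\ref{lem:positive} therefore give
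\[
 \int\psi\,(k_2*\varphi)\ge\int\psi\Phi,
\]
with strict inequality unless \((s,a)=(1,2)\).

Now exchange the two components. This replaces \(k_2(t)\) by \(k_2(-t)\) and leaves the double integral unchanged. Hence
\[
 \int\psi\,(k_2*\varphi)\ge\int\varphi\Psi,
\]
with strict inequality unless \((s,b)=(1,2)\). The sum of the two inequalities contradicts \eqref{eq:stability}.

Assume (B), and take \(\varphi=\sqrt p\,z^p\) and \(\psi=\sqrt q\,w^q\) instead. The right side of \eqref{eq:stability} is \(2E_0\). For \(x\ne0\), H\"older's inequality gives \(\int w(t)^qw(t-x)\,dt<E_0\), since equality would make \(w\) periodic. By \eqref{eq:first-identity}, the left side of \eqref{eq:stability} is
\[
 2\sqrt{pq}\int w^q\,(w-H*w)>2\sqrt{pq}\,\frac{\tau\sigma}{(\tau+2s)(\sigma+2s)}\,E_0\ge2E_0.
\]
This is again a contradiction.
\end{proof}

\section{Return to the H\'enon--Lane--Emden system}\label{sec:return}

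\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:shape}]
Let \((w,z)\) be a maximizing solution, and define \(u,v\) by \eqref{eq:transform}. These functions are positive and smooth outside the origin, satisfy \eqref{eq:integral} there, and have finite energy. By Lemmas~\ref{lem:bounded} and~\ref{lem:rates},
\[
 |x|^av^p\le C\min\{|x|^a,|x|^{-\tau-2s}\},\qquad
 |x|^bu^q\le C\min\{|x|^b,|x|^{-\sigma-2s}\}.
\]
Since \(a,b>-2s\), the sources belong to \(L^m_{\rm loc}\) for some \(m>N/(2s)\). They are also integrable at infinity against \(|x|^{2s-N}\). Their potentials are thus continuous and positive on \(\R^N\), and \((u,v)\) extends to a solution.

If one component were radial, \eqref{eq:cylinder} would make the other radial too. This is excluded by Theorem~\ref{thm:cylinder}. The strict part of Lemma~\ref{lem:invariance} then gives (i).

A radial solution \((u_0,v_0)\) of finite energy corresponds to a cone solution, so \(E(u_0,v_0)^{-\delta}\le S=E(u,v)^{-\delta}\). Equality would make it a radial maximizing solution. This proves (ii).

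Finally, \(p\tau>\sigma\) is equivalent to \(p(N-2s)>N+a\), and \(q\sigma>\tau\) is equivalent to \(q(N-2s)>N+b\). Hence (iii) follows from Lemma~\ref{lem:rates}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
For \(s=1\) we have \(\delta<s\), and (A) holds. The sources are locally bounded, so \(u\) and \(v\) are locally H\"older continuous. Since \(u,v>0\) and \(a,b\ge2\), the sources are then locally H\"older continuous as well. Schauder's estimates give \(u,v\in C^2(\R^N)\).
\end{proof}

\section{The scalar equation}\label{sec:scalar}

Let \(a=b=\alpha>0\) and \(p=q=(N+2s+2\alpha)/(N-2s)\). Then \(\tau=\sigma=\mu\) and \(T=T^*\). The condition \(\delta<s\) becomes \((1-s)\alpha<s(N-2)\).

\begin{lemma}\label{lem:diagonal}
For these parameters, every cone solution satisfies \(w=z\).
\end{lemma}

\begin{proof}
Put \(h=z^p-w^p\). The absolutely convergent integral \(\int_\Cyl hTh\) is the Riesz energy of the function \(e^{-(\mu+2s)t}h\) on \(\R^N\). It is nonnegative, because \(I\) is the square of the Riesz potential of order \(s\). On the other hand, \eqref{eq:cylinder} shows that it equals \(\int_\Cyl(z^p-w^p)(w-z)\). This is negative unless \(w=z\).
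\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Condition (B) now reads \(p\ge(N+2s)^2/(N-2s)^2\), that is, \(\alpha\ge2s(N+2s)/(N-2s)\). Case \eqref{eq:fractional} therefore follows from Theorems~\ref{thm:general} and~\ref{thm:shape} and Lemma~\ref{lem:diagonal}.

In case \eqref{eq:higher}, it suffices to show that no maximizing solution is radial, since the argument of Section~\ref{sec:return} then applies. Suppose that one is. In \eqref{eq:test} we have \(\varphi=\psi=pw^{p-1}\Phi\). Since \(2s>2\) and the source is locally bounded, \(u\) is \(C^2\) near the origin. Thus \(u'(\rho)=O(\rho)\), which gives \(\Phi=O(e^{\mu t})\) as \(t\to-\infty\). It follows that \(\Phi,\varphi\in L^1\cap L^2\).

Put \(\nu=\mu+2s=(N+2s)/2>2\). By \eqref{eq:defect}, for \(\zeta=i\xi\),
\[
 \widehat k_2\,\widehat\varphi=(1+\mathcal R)\widehat\Phi,\qquad
 \mathcal R=\frac{s(\alpha-2)}{\nu-i\xi}-\frac{\alpha(s-1)}{\nu-2-i\xi}.
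\]
Since \(\tau=\sigma\), formula \eqref{eq:symbol} shows that \(\widehat k_2>0\). Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
 \int_\R\varphi\,(k_2*\varphi)-\int_\R\varphi\Phi
 =\frac1{2\pi}\int_\R\frac{\operatorname{Re}\mathcal R+|\mathcal R|^2}{\widehat k_2}\,|\widehat\Phi|^2\,d\xi .
\end{equation}
The ratio \((\nu^2+\xi^2)/((\nu-2)^2+\xi^2)\) is largest at \(\xi=0\). Hence
\[
 (\nu^2+\xi^2)\operatorname{Re}\mathcal R\ge s(\alpha-2)\nu-\alpha(s-1)\frac{\nu^2}{\nu-2}
 =\frac\nu{\nu-2}\bigl[\alpha\mu-2s(\nu-2)\bigr].
\]
The last bracket is nonnegative exactly under \eqref{eq:higher}. Since \(\mathcal R\ne0\) almost everywhere and \(\Phi\not\equiv0\), the quantity \eqref{eq:plancherel} is positive. This contradicts \eqref{eq:stability}.
\end{proof}

\section{The remaining parameters}

The next proposition shows that the assumption \(\delta<s\) is sharp for the boundedness of the quotient, up to the endpoint. It also shows that, for \(s=1\) and equal weights, the threshold \(2\) is sharp for the degree-two variation.

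\begin{proposition}[Two obstructions]\label{prop:obstructions}
Assume \eqref{eq:hyperbola}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\delta>s\), then \(S=\infty\).
\item If \(s=1\) and \(a,b\le2\), then every radial cone solution satisfies \eqref{eq:stability} for all test functions.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), let \(f=g\) be the indicator function of \(\{|t|<\varepsilon,\ |\theta_N|<\varepsilon\}\), which belongs to \(\K\). This set has measure of order \(\varepsilon^2\), and \(Tf\ge c\varepsilon^{2s}\) on it. By \eqref{eq:gap}, the quotient is at least \(c\varepsilon^{2(s-\delta)}\).

For (ii), the radial equations give \(u',v'<0\) for \(\rho>0\). All functions in \eqref{eq:test} are therefore positive. Lemma~\ref{lem:defect} and its counterpart give \(k_2*\varphi\le\Phi\) and \(k_2(-\cdot)*\psi\le\Psi\). For arbitrary \(\varphi_1,\psi_1\),
\[
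 2|\psi_1(t)\varphi_1(t')|\le\psi_1(t)^2\frac{\varphi(t')}{\psi(t)}+\varphi_1(t')^2\frac{\psi(t)}{\varphi(t')}.
\]
Integrating against \(k_2(t-t')\,dt\,dt'\) gives \eqref{eq:stability} for \((\varphi_1,\psi_1)\).
\end{proof}

\begin{remark}\label{rem:corner}
Let \(s=1\), \(a=b=2\), and \(N=2d\ge4\). The change of variables behind the explicit scalar family in \cite{GGN} also applies to the system. Indeed, \eqref{eq:hyperbola} is then the unweighted critical hyperbola in dimension \(d+1\). Let \((U,V)\) be the radial decreasing ground state in that dimension \cite{Lions,HV}. For \(x=(x',x'')\in\R^d\times\R^d\), put
\[
 h(x)=\tfrac14|x|^4-|x'|^2+|x''|^2+1\ge0.
\]
Then \(|\nabla h|^2=4|x|^2h\) and \(\Delta h=2(d+1)|x|^2\). Consequently \(u=U(\sqrt h)\) and \(v=V(\sqrt h)\) form a positive nonradial classical solution of \eqref{eq:system}. In even dimension, nonradial solutions therefore exist on the whole quadrant \(a,b\ge2\).
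\end{remark}

Proposition~\ref{prop:obstructions} concerns the method and is not a symmetry theorem. We do not decide whether nonradial solutions of the system exist for small positive weights, at \(s=1\) and \(a=b=2\) in odd dimension, or in the fractional range \(\delta\ge s\). We also do not claim that the lower bounds in Theorem~\ref{thm:scalar} are optimal.

\end{document}
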